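\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{assumption}[theorem]{{\sc Assumption}}
\newtheorem{example}[theorem]{{\sc Example}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Nt}{\tilde N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Optimal error bounds for random sums]{Berry-Esseen and Wasserstein bounds of optimal order for random sums with an arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

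\begin{abstract}
We bound the Kolmogorov and Wasserstein distances between a standardized random sum of i.i.d.\ random variables and the standard normal distribution. The bounds have explicit constants, take the same form in both metrics and need only second moments. For every distribution of the summation index they match, up to numerical factors, the largest error that occurs in a moment class of summands. They imply a sharper version of D\"obler's size bias bound on the Wasserstein distance. For non-centered summands with a finite third moment they show that the distance of the sum to normality exceeds that of the index by at most a constant divided by the standard deviation of the sum.
\end{abstract}
\maketitle

\section{Introduction}
Let $X_1,X_2,\dotsc$ be i.i.d.\ real random variables and let $N$ be independent of them with values in $\Z_+=\{0,1,\dotsc\}$. The \textit{random sum}
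\[S:=\sum_{j=1}^N X_j\]
is the standard model for an aggregate claim in risk theory and has many other uses; see \cite{GK96}. We study how close $S$, centered by its mean and scaled by its standard deviation, is to the standard normal distribution. Unless the summands are centered, both they and the index $N$ contribute to the variance of $S$, and an accurate bound has to weigh these two contributions correctly.

Conditions for asymptotic normality go back to Robbins \cite{Rob48}. Englund \cite{Eng83} gave a bound on the Kolmogorov distance in which one term is the distance of the standardized index to the normal law, and showed that it is sharp in a certain sense. Korolev \cite{Kor87,Kor88} obtained variants and extensions, and Sunklodas \cite{Sun13} treated the Wasserstein distance; our account of these four papers follows \cite{Doe15}. For Poisson, Poisson-binomial and mixed Poisson indices there are bounds with very good constants \cite{KS12,She18a,She18b}, and for centered summands also bounds under second moment assumptions \cite{KD17}.

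The closest earlier work is that of D\"obler \cite{Doe15}. His main theorem covers both metrics and any index with a finite third moment, and is expressed through a coupling of $N$ with its size biased distribution. Daly \cite{Dal22} sharpened the Wasserstein bound in examples where the summands are centered or the index is Poisson. D\"obler's bounds have the right order for Poisson, Binomial and Hypergeometric indices, but not in general. In Example \ref{ex} they are at best of order $E[N]^{-1/4}$, whatever coupling is used, while the true order is $E[N]^{-3/4}$.

The purpose of this article is to find the right order for \textit{every} index. We prove upper bounds that need neither a coupling nor third moments (Theorem \ref{main}). We then show that, for each fixed index, they give the order of the worst error over a moment class of summands (Theorem \ref{opt}). We also prove a two-sided estimate for each individual pair of index and summand distribution (Theorem \ref{fixed}).

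When the summands carry most of the variance, we compare $S$ with a normal mixture by conditioning on $N$. This is a familiar device (see \cite{Doe12,She18b}), and it is known that the distance of a normal scale mixture to the normal law is of second order in the fluctuation of the scale \cite{BCG18}. When the index carries most of the variance, conditioning loses the smoothing that the index provides. In that case we apply Stein's method to a sum with a Gaussian index and, for the Kolmogorov distance, use the classical duality between partial sums and first passage times.

The results are stated in Section \ref{results}. Section \ref{tools} collects the known facts that we use. The theorems are proved in Section \ref{proofs}, apart from four lemmas whose proofs make up Section \ref{aux}.

\section{Main results}\label{results}
For random variables $X,X'$ with distribution functions $F,F'$ we write
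\[d_\K(X,X'):=\|F-F'\|_\infty\quad\text{and}\quad d_\W(X,X'):=\|F-F'\|_1\]
for the \textit{Kolmogorov} and the \textit{Wasserstein distance}. The latter is also the supremum of $|E[h(X)]-E[h(X')]|$ over $1$-Lipschitz $h$, and the minimum of $E|X-X'|$ over all couplings. A statement about $d_*$ is meant for both distances. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive \textit{numerical} factors. Throughout, $Z$ is a standard normal variable independent of everything else, with distribution function $\Phi$ and density $\phi$.

\begin{assumption}\label{ass}
The variables $N,X_1,X_2,\dotsc$ are independent, the $X_j$ are identically distributed, and $N$ and $X_1$ have finite positive variances. As in \cite{Doe15} we let
\begin{gather*}
\alpha:=E[N],\quad\gamma^2:=\Var(N),\quad a:=E[X_1],\quad b^2:=E[X_1^2],\quad c^2:=\Var(X_1),\\
d^3:=E|X_1-a|^3\le\infty,\quad \sigma^2:=\Var(S)=\alpha c^2+a^2\gamma^2,\quad W:=(S-\alpha a)/\sigma.
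\end{gather*}
\end{assumption}

For comparison, suppose that $N$ and $X_1$ have finite third moments, let $N^s$ have the $N$-size biased distribution, $P(N^s=n)=nP(N=n)/\alpha$, and let $D:=N^s-N$ for some coupling. Theorem 2.5 of \cite{Doe15} states that
\begin{equation}\label{doebler}
\begin{split}
d_\W(W,Z)\le{}&\frac{2c^2b\gamma^2+3\alpha d^3}{\sigma^3}+\sqrt{\frac2\pi}\,\frac{\alpha a^2}{\sigma^2}\sqrt{\Var\bigl(E[D\,|\,N]\bigr)}\\
&+\frac{2\alpha a^2b}{\sigma^3}E\bigl[1_{\{D<0\}}D^2\bigr]+\frac{\alpha|a|b^2}{\sigma^3}E[D^2],
\end{split}
\end{equation}
and, if $D\ge0$, gives a bound on $d_\K(W,Z)$ with about a dozen terms.

Our bounds involve the following quantities. Let
\[\rho:=\frac{|a|\gamma}{\sigma},\quad\tau:=\frac{c\sqrt\alpha}{\sigma},\quad v:=\frac\gamma\alpha,\quad \Nt:=\frac{N-\alpha}{\gamma},\quad B:=\frac N\alpha-1=v\Nt.\]
Thus $\rho^2$ and $\tau^2=1-\rho^2$ are the shares of the index and of the summands in the variance. With $Y_j:=X_j-a$ and $Y:=Y_1$ put
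\begin{gather*}
\lambda:=\frac1{c^2}E\Bigl[Y^2\min\Bigl(1,\frac{|Y|}{\sigma}\Bigr)\Bigr]\ \le\ \eps:=\min\Bigl(1,\frac{d^3}{c^2\sigma}\Bigr),\\
\omega:=E\bigl[\min(|B|,B^2)\bigr]\le\min(v,v^2),\qquad \eta:=\omega+\rho\min(\rho,v).
\end{gather*}
Finally, the non-normality of the index is measured by
\[\Delta_*(r):=d_*\bigl(r\Nt+\sqrt{1-r^2}\,Z,\;Z\bigr),\quad 0\le r\le1.\]
This function is nondecreasing, because neither distance increases when both variables are multiplied by $t\in[0,1]$ and an independent $N(0,1-t^2)$ variable is added.

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}[{\normalfont(a)}]
\item If $\rho^2\le1/2$, then $\bigl|d_*(W,Z)-\Delta_*(\rho)\bigr|\le4\lambda+6\eta$.
\item If $\rho^2\ge1/2$, then $d_*(W,Z)\le\Delta_*(1)+\tau^2(4\lambda+9v)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Let $I_*:=\Delta_*(\rho)$ if $\rho^2\le1/2$ and $I_*:=\Delta_*(1)$ otherwise. Since $\tau^2\lambda\le\alpha d^3/\sigma^3$ and $\eta\le v^2+\rho v$, both cases give
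\begin{equation}\label{unified}
d_*(W,Z)\le I_*+\frac{8\alpha d^3+13|a|c^2\gamma^2}{\sigma^3}+\frac{24c^4\gamma^2}{\sigma^4}.
\end{equation}
In particular, $c$ appears in no denominator.
\item Letting $c\to0$ shows that the factor $1$ in front of $\Delta_*(1)$ cannot be lowered. Nor can $\Delta_*(1)$ be replaced by $\Delta_*(\rho)$ in (b), even with larger numerical constants. Indeed, let $N\sim\mathrm{Bin}(n,1/2)$, $a=1$, and let $Y\in\{-1,0,1\}$ have a small fixed variance $c^2$. Then $\tau^2(\lambda+v)\lesssim c^2/\sigma$. Lindeberg's replacement with three matching moments gives $\Delta_*(\rho)=O(1/n)$. But $S$ is integer valued, so $d_*(W,Z)\gtrsim1/\sigma$.
\end{enumerate}
\end{remark}

We turn to optimality. Fix $N$, a real number $a$ and $0<c\le d<\infty$, and compute $\sigma,\rho,\tau,\eps,\eta$ from these data. Let $\calE_*(a,c,d)$ be the supremum of $d_*(W,Z)$ over all summand distributions with mean $a$, variance $c^2$ and $E|Y|^3\le d^3$. In the next theorem we prescribe whichever of $a$ and $c$ accounts for most of the variance, and treat the other one, like $d$, as an upper bound.

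\begin{theorem}\label{opt}
For every index $N$ with $0<\gamma<\infty$, every $a\in\R$ and all $0<c\le d<\infty$ the following holds.
\begin{enumerate}[{\normalfont(a)}]
\item If $\rho^2\le1/2$, then $\displaystyle\sup_{|a'|\le|a|}\calE_*(a',c,d)\asymp\Delta_*(\rho)+\eps+\eta$.
\item If $\rho^2\ge1/2$, then $\displaystyle\sup_{0<c'\le c}\calE_*(a,c',d)\asymp\Delta_*(1)+\tau^2\bigl(\eps+\min(1,v)\bigr)$.
\end{enumerate}
\end{theorem}

If both $a$ and $c$ are prescribed, the errors due to the index can cancel one another. This is accounted for by
\[G:=\bigl(a(N-\alpha)+c\sqrt N\,Z\bigr)/\sigma,\]
whose distribution is that of $W$ for normal summands and depends only on $a$, $c$ and the distribution of $N$.

\begin{theorem}\label{fixed}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}[{\normalfont(a)}]
\item We have $d_*(W,Z)+\lambda\asymp d_*(G,Z)+\lambda$.
\item If $2c^3\le d^3<\infty$, then
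\begin{align*}
\calE_*(a,c,d)&\gtrsim d_*(G,Z)+\tau^2\eps+\min(\eps,b/\sigma),\\
\calE_*(a,c,d)&\lesssim d_*(G,Z)+\tau^2\eps+\min\bigl(\eps,\Delta_*(1)\bigr).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
The two bounds in (b) have the same order if $\rho^2\le1/2$, or $d^3\lesssim bc^2$, or $\Delta_*(1)\lesssim1/\gamma$. The last condition holds for sums of independent Bernoulli variables and their limits, hence for Binomial, Poisson and, by \cite{VM82}, Hypergeometric indices. In these three cases no bound on $\calE_*(a,c,d)$, including either bound of \cite{Doe15}, can be smaller than ours by more than a numerical factor. Outside them we determine $\calE_*(a,c,d)$ only up to the factor $d^3/(bc^2)$. We make no claim of optimality for the constants $4$, $6$ and $9$; for the special indices of \cite{KS12,She18a,She18b} much better ones are known.
\end{remark}

\begin{cor}\label{noncentered}
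Under Assumption \ref{ass}, if $a\neq0$, then
\[d_*(W,Z)\le d_*(\Nt,Z)+\frac1\sigma\Bigl(\frac{4d^3}{c^2}+\frac{15c^2}{|a|}\Bigr).\]
If the summands are integer valued and $d<\infty$, then, for any $a$, the distance $d_*(W,Z)$ lies between two positive multiples of $d_*(G,Z)+\min(1,1/\sigma)$, with factors that depend only on $d^3/c^2$.
\end{cor}

\begin{proof}
Put $q:=c^2/(|a|\sigma)=\tau^2v/\rho$. If $\rho^2\le1/2$, then $\eta\le(1+\rho)v\le(1+\sqrt2)q$, and in any case $\tau^2v\le q$. So the first claim follows from Theorem \ref{main}. The second follows from Theorem \ref{fixed} (a) and \eqref{lattice} below.
\end{proof}

For centered summands, the bounds in Theorem 2.7 of \cite{Doe15} contain $\gamma/\alpha$. Taking $a=0$ in Theorems \ref{main} and \ref{opt} shows that its square suffices.

\begin{cor}
Under Assumption \ref{ass}, if $a=0$, then
\[d_*(W,Z)\le4\lambda+6\omega\le\frac{4d^3}{c^3\sqrt\alpha}+\frac{6\gamma^2}{\alpha^2},\]
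and $\calE_*(0,c,d)\asymp\eps+\omega$ if $d<\infty$.
\end{cor}

Size bias couplings remain a convenient way to estimate $I_*$.

\begin{cor}\label{sb}
Under Assumption \ref{ass}, for any coupling $(N,N^s)$ with $E[D^2]<\infty$,
\[d_\W(W,Z)\le\frac{8\alpha d^3+13|a|c^2\gamma^2}{\sigma^3}+\frac{24c^4\gamma^2}{\sigma^4}+\frac{3\alpha|a|^3}{\sigma^3}\Bigl(\gamma\sqrt{\Var\bigl(E[D\,|\,N]\bigr)}+E[D^2]\Bigr).\]
If $\rho^2\le1/2$, the same bound holds for $d_\K(W,Z)$.
\end{cor}

If $\alpha\ge1$, then $c\le\sigma$, and each term here is at most a numerical multiple of a term of \eqref{doebler}. The two coupling terms gain the factors $\rho$ and $a^2/b^2$.

\begin{proof}
Let $\Gamma:=\Gamma_1+\Gamma_2$ with $\Gamma_1:=\alpha\gamma^{-2}\sqrt{\Var(E[D|N])}$ and $\Gamma_2:=\alpha\gamma^{-3}E[D^2]$. By \eqref{unified} it suffices to show $I_*\le3\rho^3\Gamma$. As in \cite{GR96}, the identities $E[\Nt f(\Nt)]=\alpha\gamma^{-1}E[f(\Nt+D/\gamma)-f(\Nt)]$ and $E[D]=\gamma^2/\alpha$ give
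\[\bigl|E[f'(\Nt)-\Nt f(\Nt)]\bigr|\le\Gamma_1\min\bigl(\|f'\|_\infty,\|f''\|_\infty\bigr)+\tfrac12\Gamma_2\|f''\|_\infty .\]
With \eqref{stein} below this yields $\Delta_\W(1)\le\Gamma$, which settles the case $\rho^2>1/2$. If $\rho^2\le1/2$, let $h$ be $1$-Lipschitz or the indicator of a half line, and $g(x):=E[h(\rho x+\tau Z)]$. Then $\|g'''\|_\infty\le2\rho^3$ by \eqref{norms}. The function $f(x)=-\int_0^1E[g'(sx+\sqrt{1-s^2}Z)]\,ds$ solves $f'(x)-xf(x)=g(x)-E[g(Z)]$ and satisfies $\|f''\|_\infty\le\|g'''\|_\infty/3$. Hence $\Delta_*(\rho)\le\rho^3\Gamma$.
\end{proof}

\begin{example}\label{ex}
Both bounds in Theorem 2.5 of \cite{Doe15} are $\gtrsim\rho^3\Gamma$, and for every coupling $\Gamma\ge\max(v,\Delta_\W(1))$, since $E[D^2]\ge\gamma^4/\alpha^2$. Fix summands with $a\ne0$ and $d<\infty$, and let $m\to\infty$.
\begin{enumerate}[(a)]
\item Let $N$ be distributed as $\max(0,\lfloor m+m^\beta Z\rfloor)$ with $1/2<\beta<1$. Then $\Delta_*(1)=O(m^{-\beta})$, so $d_*(W,Z)=O(m^{-\beta})$ by Corollary \ref{noncentered}. This order is exact for integer valued summands. The bounds of \cite{Doe15} are at least of order $m^{\beta-1}$. The case $\beta=3/4$ was quoted in the introduction.
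\item Let $N$ be uniform on $\{m-k,\dotsc,m+k\}$ with $1\le k=o(\sqrt m)$. The first three moments of $\Nt$ and $Z$ agree, so a Taylor expansion of $g$ above gives $\Delta_*(\rho)=O(\rho^4)$. Hence $d_*(W,Z)=O(m^{-1/2}+k^4m^{-2})$. The bounds of \cite{Doe15} are at least of order $k^3m^{-3/2}$.
\end{enumerate}
\end{example}

\section{Elements of Stein's method and of random walk theory}\label{tools}
For every $1$-Lipschitz $h$ there is a function $f$ with
\begin{equation}\label{stein}
f'(x)-xf(x)=h(x)-E[h(Z)],\quad\|f'\|_\infty\le1,\quad\|f''\|_\infty\le2;
\end{equation}
see \cite[Lemma 2.4]{CGS}. The following estimate is standard.

\begin{lemma}\label{onestep}
If $f$ is as in \eqref{stein}, $w\in\R$ and $\xi$ is centered with finite variance, then
\[\bigl|E[\xi f(w+\xi)]-E[\xi^2]E[f'(w+\xi)]\bigr|\le\min\bigl(4E[\xi^2\min(1,|\xi|)],\;2E[\xi^2]\bigr).\]
\end{lemma}

\begin{proof}
Write $E[\xi f(w+\xi)]=E[\xi(f(w+\xi)-f(w))]$. The second bound is then clear. For the first, compare both terms with $E[\xi^2]f'(w)$, using $|f'(w+u)-f'(w)|\le2\min(1,|u|)$ and the nonnegative correlation of $\xi^2$ and $\min(1,|\xi|)$.
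\end{proof}

Let $S_n:=X_1+\dots+X_n$, $R_n:=Y_1+\dots+Y_n$, $s_n:=c\sqrt n$ and
\[\Lambda(u):=c^{-2}E\bigl[Y^2\min(1,|Y|/u)\bigr].\]
Then $\lambda=\Lambda(\sigma)$, the function $\Lambda$ is nonincreasing and at most $1$, and $u\Lambda(u)$ is nondecreasing and concave. In particular, $\Lambda(u)\le\lambda\max(1,\sigma/u)$. For $n\ge1$ and $x\in\R$,
\begin{align}
d_\W(R_n,s_nZ)&\le4s_n\Lambda(s_n),\label{fixedW}\\
d_\K(R_n,s_nZ)&\le2\Lambda(s_n),\label{osipov}\\
\bigl|P(R_n\le x)-\Phi(x/s_n)\bigr|&\lesssim\frac{s_n^2}{(s_n+|x|)^2}\,\Lambda(s_n+|x|).\label{bikelis}
\end{align}
Here \eqref{fixedW} follows from \eqref{stein} and Lemma \ref{onestep} with $\xi=Y_j/s_n$. Inequality \eqref{osipov} is Osipov's, with the constant $1.8627$ from \cite{KD17} rounded up. Inequality \eqref{bikelis} is due to Bikelis \cite{Bik66}; see also \cite{CS01}.

Kingman's inequality \cite{Kin62} says that, for $\beta>0$,
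\begin{equation}\label{kingman}
E\Bigl[\sup_{n\ge0}(-R_n-\beta n)\Bigr]\le\frac{c^2}{2\beta}.
\end{equation}
If $a>0$, $u\ge0$ and $\nu_u:=\min\{n:S_n>u\}$, then Lorden's inequality \cite{Lor70} and Wald's identity give
\begin{equation}\label{lorden}
E[S_{\nu_u}-u]\le a+\frac{c^2}a\quad\text{and}\quad E[\nu_u]\le\frac ua+1+\frac{c^2}{a^2}.
\end{equation}

We also use the elementary bounds
\begin{equation}\label{norms}
\begin{gathered}
\|\phi\|_\infty\le\tfrac25,\quad\|\phi'\|_\infty\le\tfrac14,\quad\|\phi''\|_\infty\le\tfrac25,\quad\|\phi'''\|_\infty\le1,\\
\|\phi'\|_1\le1,\quad\|\phi''\|_1\le1,\quad\|\phi'''\|_1\le2.
\end{gathered}
\end{equation}
Lower bounds come from two observations. Integration by parts gives
\begin{equation}\label{test}
\bigl|E[h(X)]-E[h(X')]\bigr|\le\max\bigl(\|h'\|_1,\|h'\|_\infty\bigr)\,d_*(X,X').
\end{equation}
Moreover, if $X$ takes its values in a translate of $k\Z$, then
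\begin{equation}\label{lattice}
d_*(X,Z)\gtrsim\min(1,k),
\end{equation}
as one sees from the gaps of the lattice near the origin.

\section{Proof of Theorems \ref{main}, \ref{opt} and \ref{fixed}}\label{proofs}
Changing the sign of the summands does not affect $d_*(W,Z)$, so we assume $a\ge0$. Until the end of Subsection \ref{ssfixed} we also rescale so that $\sigma=1$. Then
\[\rho=a\gamma,\quad\tau^2=\alpha c^2,\quad\tau^2v=c^2\gamma,\quad c^2\lambda=E\bigl[\min(Y^2,|Y|^3)\bigr].\]
With $A:=\rho\Nt$ we have $W=A+R_N$ and $G=A+\tau\sqrt{1+B}\,Z$. We put $G_0:=A+\tau Z$, so that $\Delta_*(\rho)=d_*(G_0,Z)$. Conditioning on $N$, \eqref{fixedW} and Jensen's inequality give, for any $\rho$,
\begin{equation}\label{WG}
d_\W(W,G)\le4E[s_N\Lambda(s_N)]\le4\lambda,
\end{equation}
because $E[s_N]\le c\sqrt\alpha\le1$.

\subsection{Proof of Theorem \ref{main} (a)}
We show that
\begin{equation}\label{goala}
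d_*(W,G_0)\le4\lambda+6\eta\quad\text{and}\quad d_*(G,G_0)\le6\eta.
\end{equation}
For $s\ge-1$ let
\[r(w,s):=P(\sqrt{1+s}\,Z\le w)-\Phi(w)-\tfrac s2\phi'(w).\]
By the heat equation and Taylor's formula, for $s>-1$,
\[r(w,s)=\frac14\int_0^s\frac{s-u}{(1+u)^2}\,\phi'''\Bigl(\frac w{\sqrt{1+u}}\Bigr)du.\]
Hence \eqref{norms} yields
\begin{align*}
\|r(\cdot,s)\|_1&\le(\sqrt{1+s}-1)^2\le\min(|s|,s^2)&&(s\ge-1),\\
\|r(\cdot,s)\|_\infty&\le\tfrac14\bigl(s-\log(1+s)\bigr)\le\min(|s|,s^2)&&(s\ge-\tfrac12).
\end{align*}
Since $E[B]=0$,
\[P(G\le z)-P(G_0\le z)=E\Bigl[r\Bigl(\frac{z-A}\tau,B\Bigr)\Bigr]+\frac12E\Bigl[B\Bigl(\phi'\Bigl(\frac{z-A}\tau\Bigr)-\phi'\Bigl(\frac z\tau\Bigr)\Bigr)\Bigr].\]
By \eqref{norms} and $\tau^2\ge1/2$, both the $L^1$ and the $L^\infty$ norm of the last term are at most $E[|B|\min(1,|A|)]$. This expectation is at most $\rho v$, and it is at most $\omega$ if $\rho\le v$, since then $|A|\le|B|$. So it is at most $\eta$. Thus $d_\W(G,G_0)\le\omega+\eta$, and \eqref{WG} gives \eqref{goala} for $d_\W$.

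The same decomposition holds with $W$ in place of $G$ if, on $\{N=n\}$, we replace $r(w,s)$ by $P(R_n\le\tau w)-\Phi(w)-\frac s2\phi'(w)$, where $s=n/\alpha-1$. If $s\ge-1/2$, then $s_n\ge1/2$, and by \eqref{osipov} this replacement costs at most $4\lambda$. If $s<-1/2$, both versions of the remainder are bounded by $9/8\le\frac92s^2$ in absolute value. This proves \eqref{goala} for $d_\K$.\qed

\subsection{Proof of Theorem \ref{main} (b) for the Wasserstein distance}
We replace the index by a Gaussian one. Let $M\sim N(\alpha,\gamma^2)$ be coupled with $N$ so that $E|M-N|=\gamma\Delta_\W(1)\le\sqrt2\gamma$, and let $U$ be uniform on $(0,1)$. Take $(M,N)$, $U$ and $(Y_j)$ to be independent. For $t\in\R$ put
\[n(t):=\max(0,\lfloor t+U\rfloor),\qquad Q(t):=a(t-\alpha)+R_{n(t)}.\]
Then $n(N)=N$, $Q(N)=W$ and $E|n(t)-n(s)|\le|t-s|$. Therefore
\[E|Q(t)-Q(s)|\le\sqrt{a^2(t-s)^2+c^2|t-s|}\le a|t-s|+\frac{c^2}{2a},\]
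and with $Q:=Q(M)$,
\begin{equation}\label{WQ}
d_\W(W,Q)\le\rho\Delta_\W(1)+\frac{c^2\gamma}{2\rho}.
\end{equation}

Let $f$ be as in \eqref{stein}. Conditionally on $(M,U)$, apply Lemma \ref{onestep} to each of the $n(M)$ summands of $R_{n(M)}$. This gives
\[\bigl|E[R_{n(M)}f(Q)]-c^2E[n(M)f'(Q)]\bigr|\le E[n(M)]\min(4c^2\lambda,2c^2).\]
As $E|n(M)-\alpha|\le E|M-N|+E|N-\alpha|\le(1+\sqrt2)\gamma$, we obtain
\begin{equation}\label{part1}
\bigl|E[R_{n(M)}f(Q)]-\tau^2E[f'(Q)]\bigr|\le4\tau^2\lambda+3(1+\sqrt2)c^2\gamma.
\end{equation}
Next let $F(t):=E[f(Q(t))]$ and $F_j(t):=E[f(a(t-\alpha)+R_j)]$. Then $F=F_0$ on $(-\infty,0]$, and $F(t)=(j+1-t)F_j(t)+(t-j)F_{j+1}(t)$ on $[j,j+1]$ for $j\ge0$. Since $E[Y]=0$ and $\|f''\|_\infty\le2$, we have $|F_{j+1}-F_j|\le c^2$. So $F$ is Lipschitz, and $|F'(t)-aE[f'(Q(t))]|\le c^2$ almost everywhere. Gaussian integration by parts gives $E[(M-\alpha)F(M)]=\gamma^2E[F'(M)]$, whence
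\begin{equation}\label{part2}
\bigl|E[a(M-\alpha)f(Q)]-\rho^2E[f'(Q)]\bigr|\le a\gamma^2c^2=\rho\,c^2\gamma.
\end{equation}
The sum of the bounds in \eqref{part1} and \eqref{part2} bounds $|E[f'(Q)-Qf(Q)]|$, and hence $d_\W(Q,Z)$. Now use \eqref{WQ} and $3(1+\sqrt2)+\rho+1/(2\rho)\le9$.\qed

\subsection{Proof of Theorem \ref{main} (b) for the Kolmogorov distance}
Fix $x\in\R$, and let $y:=x-\alpha a$ and
\[\nu:=\min\{n\ge0:S_n>x-a/2\},\qquad\theta:=\frac{x-R_\nu}{a}.\]
By \eqref{lorden}, $E[\nu]<\infty$. The first of the following two lemmas says that the event $\{S\le x\}$ nearly coincides with $\{N\le\theta\}$. Both are proved in Section \ref{aux}.

\begin{lemma}\label{sandwich}
There is a function $\theta'\ge\theta$ of $X_1,X_2,\dotsc$ with $E[\theta'-\theta]\le6c^2/a^2$ such that
\[\{N\le\theta\}\subseteq\{S\le x\}\subseteq\{N\le\theta'\}.\]
\end{lemma}

\begin{lemma}\label{taylor}
Let $\Psi(t):=\min(1/8,t^{-2})$. Then $|\Phi(t+s)-\Phi(t)-s\phi(t)|\le s^2\Psi(t)$ for all $s,t\in\R$.
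\end{lemma}

Put $g(r):=\Phi((y-r)/\rho)$ and $\kappa:=c^2\gamma/\rho^2=c^2/(a^2\gamma)$. Note that $\Phi((\theta-\alpha)/\gamma)=g(R_\nu)$. As $N$ is independent of $(\theta,\theta')$, Lemma \ref{sandwich} gives
\begin{equation}\label{k1}
\bigl|P(S\le x)-E[g(R_\nu)]\bigr|\le\Delta_\K(1)+2.4\,\kappa.
\end{equation}

Next we replace $\nu$ by an integer $m$ nearest to $\alpha$. Since $|m-\alpha|\le|N-\alpha|$, we have $|m-\alpha|\le\min(1/2,\gamma)$. Let $t_n:=(n+\frac12-\alpha)/\gamma$, so that $t_n\ge0$ for $n\ge m$ and $t_n\le0$ for $n<m$. By the definition of $\nu$,
\[\frac{y-R_n}{\rho}\ge t_n\ \text{ on }\{\nu>n\},\qquad\frac{y-R_n}{\rho}<t_n\ \text{ on }\{\nu=n\}.\]
By Lemma \ref{taylor}, $|E[g(r+\xi)]-g(r)|\le\rho^{-2}E[\xi^2]\Psi((y-r)/\rho)$ for centered $\xi$. We apply this conditionally on $Y_1,\dotsc,Y_n$. For $n\ge m$ it gives
\[\bigl|E\bigl[(g(R_{n+1})-g(R_n))1_{\{\nu>n\}}\bigr]\bigr|\le\frac{c^2}{\rho^2}\Psi(t_n)P(\nu>m),\]
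and for $n<m$ it gives
\[\bigl|E\bigl[(g(R_m)-g(R_n))1_{\{\nu=n\}}\bigr]\bigr|\le\frac{c^2}{\rho^2}(m-n)\Psi(t_n)P(\nu=n)\le\frac{c^2}{\rho^2}P(\nu=n)\sum_{j<m}\Psi(t_j).\]
Consider either of the sums $\sum_{j\ge m}\Psi(t_j)$ and $\sum_{j<m}\Psi(t_j)$. The point $t$ closest to zero satisfies $|t|\ge1/(2\gamma)-1$, so its term is at most $2\gamma(1+|t|)\Psi(t)\le\gamma$. The other terms add up to at most $\gamma\int_0^\infty\Psi=\gamma/\sqrt2$. Summing over $n$, we conclude that
\begin{equation}\label{k2}
\bigl|E[g(R_\nu)]-E[g(R_m)]\bigr|\le1.71\,\kappa.
\end{equation}

It remains to apply Lindeberg's replacement to $R_m$, for which we may assume $m\ge1$. Then $\alpha\ge1/2$, so $m\le2\alpha$ and $c\le1$. From $\min(s^2,|s|^3)\ge cs^2-\frac4{27}c^3$ we get $c^3\le\frac{27}{23}c^2\lambda$. By \eqref{norms} and $\rho^2\ge1/2$, the second order Taylor remainder of $g$ for an increment $s$ is at most $\min(s^2/2,|s|^3/5)$. Replacing one $Y_j$ by an $N(0,c^2)$ variable therefore costs at most $c^2\lambda/2+c^3E|Z|^3/5\le c^2\lambda$. Thus, for all $m\ge0$,
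\begin{equation}\label{k3}
\bigl|E[g(R_m)]-\Phi\bigl(y/\sqrt{\rho^2+mc^2}\bigr)\bigr|\le2\tau^2\lambda.
\end{equation}
Finally, $|\frac{\partial}{\partial s}\Phi(y/\sqrt s)|\le1/(8\rho^2)$ for $s\ge\rho^2$, so replacing $m$ by $\alpha$ in the last term costs at most $\kappa/8$ and turns it into $\Phi(y)$. As $\kappa\le2\tau^2v$, the estimates \eqref{k1}--\eqref{k3} give $d_\K(W,Z)\le\Delta_\K(1)+\tau^2(2\lambda+9v)$.\qed

\subsection{Proof of Theorem \ref{fixed} (a)}\label{ssfixed}
For $d_\W$ the claim follows from \eqref{WG}. For $d_\K$ it suffices to show that
\[d_\K(W,G)\lesssim\lambda+\delta,\quad\text{where }\delta:=\min\bigl(d_\K(W,Z),d_\K(G,Z)\bigr).\]
Let $T_n:=S_n$ if the minimum is the first distance, and $T_n:=an+s_nZ$ otherwise. Then $T_n$ has mean $an$ and variance $s_n^2$, and
\begin{equation}\label{conc}
P(|T_N-x|\le u)\le u+2\delta\quad(x\in\R,\ u\ge0).
\end{equation}
Fix $x$ and let $e_n:=|P(S_n\le x)-P(an+s_nZ\le x)|$. We have $e_0=0$ and must bound $E[e_N]$.

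First consider $n\ge1$ with $an\le s_n$. If $s_n>1$, then $e_n\le2\lambda$ by \eqref{osipov}. If $s_n\le1$, then $e_n\le2\min(1,\lambda/s_n)$, and we claim that
\[\min(1,\lambda/s_n)\le2P(|T_n|\le K\lambda),\quad\text{where }K:=5/(2\phi(4)).\]
If $K\lambda\ge3s_n$, this follows from Chebyshev's inequality. Otherwise \eqref{osipov} shows that the probability is at least $2K\phi(4)\lambda/s_n-4\lambda/s_n=\lambda/s_n$. By \eqref{conc}, these $n$ contribute $\lesssim\lambda+\delta$ to $E[e_N]$.

Now consider $n$ with $an>s_n$, which requires $a>0$. Let
\[u_0:=c^2/a,\quad u_1:=\max\bigl(u_0,\sqrt{u_0x_+}\bigr),\quad L_n:=s_n+|x-an|.\]
We have $s_n^2=u_0an$, hence $s_n>u_0$ and $u_0x\le s_n^2+u_0|x-an|\le L_n^2$. Thus $L_n\ge u_1$ and $s_n^2\le u_0x_++u_0L_n\le2u_1L_n$. By \eqref{bikelis},
\[e_n\lesssim\frac{u_1}{L_n}\Lambda(L_n).\]
Chebyshev's inequality, applied conditionally on $N$, and \eqref{conc} give
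\[P(L_N\le u)\le\tfrac43P(|T_N-x|\le2u)\le3(u+\delta).\]
Consequently $\Lambda(u)P(L_N\le2u)\le6\lambda+3\delta$ for all $u>0$. Splitting according to $2^ju_1\le L_N<2^{j+1}u_1$, we see that these $n$ contribute $\lesssim\sum_{j\ge0}2^{-j}(\lambda+\delta)$.\qed

\subsection{Proof of Theorems \ref{opt} and \ref{fixed} (b)}
The lower bounds come from normal, shifted Poisson and lattice summands. The first two kinds are treated in the next lemmas, which are proved in Section \ref{aux}. We write $G_{a'}$ for the variable $G$ formed from $(a',c)$, with its own normalization.

\begin{lemma}\label{normal}
If $\rho^2\le1/2$, then $\eta\lesssim\sup_{|a'|\le a}d_*(G_{a'},Z)$. If $\rho^2\ge1/2$, then $\tau^2\min(1,v)\lesssim d_*(G,Z)+\Delta_*(1)$.
\end{lemma}

\begin{lemma}\label{poisson}
If $d^3\ge2c^3$, then $\calE_*(a,c,d)\gtrsim d_*(G,Z)+\tau^2\eps$.
\end{lemma}

We will use repeatedly that $\Nt\ge-1/v$. Thus $\Delta_*(1)\gtrsim1$ whenever $v$ exceeds a positive numerical constant. Since always $d_*(W,Z)\le\sqrt2$, Theorem \ref{main} (b) therefore implies
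\begin{equation}\label{btrunc}
d_*(W,Z)\lesssim\Delta_*(1)+\tau^2\bigl(\lambda+\min(1,v)\bigr)\quad\text{if }\rho^2\ge1/2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}]
Primes indicate quantities that belong to a summand distribution in the class. In both cases $\sigma/\sqrt2\le\sigma'\le\sigma$. In case (a) we have $\rho'\le\rho$, $\eta'\le\eta$ and $\lambda'\le\sqrt2\eps$. In case (b) we have $\tau'\le\tau$ and $\tau'^2\lambda'\le\min(\tau^2,\alpha d^3/\sigma'^3)\lesssim\tau^2\eps$. So the upper bounds follow from Theorem \ref{main} (a), the monotonicity of $\Delta_*$, and \eqref{btrunc}.

For the lower bounds, denote the supremum in the theorem by $\calE$. In case (a) let $\delta:=\sup_{|a'|\le a}d_*(G_{a'},Z)$. If $d^3\ge2c^3$, then $\calE\gtrsim\delta+\eps$ by Lemma \ref{poisson}. If $d^3<2c^3$, use the summands $a'\pm c$ with equal probabilities. For $a'=0$, \eqref{lattice} gives $\calE\gtrsim\min(1,c/\sigma)\ge\eps/2$, and Theorem \ref{fixed} (a) then gives $\delta\lesssim\calE+\eps\lesssim\calE$. In either event, Lemma \ref{normal} and \eqref{goala} show that $\eta\lesssim\delta$ and $\Delta_*(\rho)\le\delta+6\eta\lesssim\delta$.

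In case (b), replacing $c$ by $c/2$ shrinks the class, does not decrease $\eps$, and divides $\tau^2$ by at most $4$. We may thus assume $d^3\ge2c^3$. As $c'\to0$, the standardized sum converges in distribution to $\Nt$, so $\calE\ge\Delta_*(1)$ by lower semicontinuity. Lemmas \ref{poisson} and \ref{normal} supply the other two terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed} (b)]
By part (a), $\calE_*(a,c,d)\lesssim d_*(G,Z)+\eps$. This is the desired upper bound if $\rho^2\le1/2$. Otherwise we combine it with
\[\calE_*(a,c,d)\lesssim d_*(G,Z)+\tau^2\eps+\Delta_*(1),\]
which follows from \eqref{btrunc} and Lemma \ref{normal}.

In view of Lemma \ref{poisson}, it remains to show $\calE_*(a,c,d)\gtrsim\min(\eps,b/\sigma)$. There is a distribution with mean $a$ and variance at most $c^2/4$ on the points of $c\Z$ adjacent to $a$. There is another with mean $a$ and variance at least $c^2$ on the two points of $c\Z$ in $(a-2c,a-c]\cup[a+c,a+2c)$. A mixture of the two has variance $c^2$ and $E|Y|^3\le2c^3$. By \eqref{lattice}, $\calE_*(a,c,d)\gtrsim\min(1,c/\sigma)$. If $a>0$, let $k:=a/\lceil ac^2/d^3\rceil$, so that $\frac12\min(a,d^3/c^2)\le k\le d^3/c^2$. If $k\ge c$, take $Y\in\{-k,0,k\}$ with variance $c^2$. Then $E|Y|^3=c^2k\le d^3$ and $S\in k\Z$. Altogether $\calE_*(a,c,d)\gtrsim\min(1,\max(c,k)/\sigma)$, which suffices.
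\end{proof}

\section{Proofs of auxiliary results}\label{aux}

\begin{proof}[Proof of Lemma \ref{sandwich}]
We have $\theta=\nu+(x-S_\nu)/a<\nu+1/2$. If $n\in\Z_+$ and $n\le\theta$, then either $n<\nu$, or $n=\nu\le\theta$. In both cases $S_n\le x$, which is the first inclusion. Let $\ell:=\sup\{n\ge0:S_n\le x\}$, with $\sup\emptyset=-\infty$, and $\theta':=\max(\theta,\ell)$. The second inclusion is clear, and we have to bound $E[(\ell-\theta)_+]$. If $\ell=\nu$ or $\ell=-\infty$, then $\ell\le\theta$. Two cases remain.

Suppose that $\ell=\nu+k$ with $k\ge1$, and let $u:=a(\ell-\theta)=ak+S_\nu-x$. Then $u\ge ak/2$, and $S_\ell\le x$ means that $u\le R_\nu-R_{\nu+k}$. Hence
\[\frac u2\le u-\frac{ak}4\le\sup_{j\ge0}\Bigl(R_\nu-R_{\nu+j}-\frac{aj}4\Bigr).\]
By the strong Markov property and \eqref{kingman}, this case contributes at most $4c^2/a^2$.

In the other case $\ell=\nu-1\ge0$. This requires $x':=x-a/2\ge0$, and then $a(\ell-\theta)=S_\nu-x'-3a/2$. It suffices to prove that
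\begin{equation}\label{over}
E\bigl[(S_\nu-x'-3a/2)_+\bigr]\le2c^2/a.
\end{equation}
For $c\ge a$ this follows from \eqref{lorden}. For $c<a$ we decompose according to the last step. The left side of \eqref{over} is at most
\begin{multline*}
\sum_{n\ge0}E\Bigl[1_{\{n<\nu\}}\bigl(Y_{n+1}-a/2-(x'-S_n)\bigr)_+\Bigr]\\
=\int_0^\infty P(Y-a/2>u)\,E\bigl[\#\{n<\nu:x'-S_n\le u\}\bigr]\,du.
\end{multline*}
Restarting the walk at the first such $n$ shows that the expected number of these $n$ is at most $E[\nu_u]\le u/a+2$. So the integral is at most
\[\frac{E[(Y-a/2)_+^2]}{2a}+2E[(Y-a/2)_+]\le\frac{c^2}{2a}+\frac{c^2}a,\]
where we used $(s-a/2)_+\le s^2/(2a)$. This proves \eqref{over}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{taylor}]
The bound $s^2/8$ follows from \eqref{norms}. Let $t\ne0$. The numbers $\Phi(t+s)-\Phi(t)$ and $s\phi(t)$ have the same sign, so for $|s|\ge|t|$ their difference is at most $\max(1,|s|\phi(t))\le s^2/t^2$ in absolute value. For $|s|\le|t|$ write the remainder as $s^2\int_0^1(1-w)\phi'(t+ws)\,dw$ and note that $|t+ws|\ge(1-w)|t|$. Its absolute value is therefore at most
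\[\frac{s^2}{t^2}\int_0^\infty r\sup_{u\ge r}|\phi'(u)|\,dr\le\frac{s^2}{t^2}\Bigl(\frac18+\int_1^\infty r^2\phi(r)\,dr\Bigr)\le\frac{s^2}{t^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{normal}]
Let $h$ be smooth with $\|h''\|_\infty+\|h''''\|_\infty\lesssim1$, let $0<w\le1$, and put $H(x):=E[h(x+wZ)]$. By the heat equation, the first two derivatives of $s\mapsto E[h(x+w\sqrt{1+s}\,Z)]$ are $\lesssim w^2$ in absolute value. Hence, for all $u$,
\begin{equation}\label{expand}
\Bigl|E\bigl[h(u\Nt+w\sqrt{1+B}\,Z)\bigr]-E[H(u\Nt)]-\frac{w^2}2E[BH''(u\Nt)]\Bigr|\lesssim w^2\omega.
\end{equation}

Suppose first that $\rho^2\ge1/2$. Take $h=\Phi$, $u=\rho$ and $w=\tau$. Then $H=\Phi(\cdot/p)$ with $p=\sqrt{1+\tau^2}$, and $E[H(\rho\Nt)]=E[h(G_0)]$. From \eqref{expand}, \eqref{test} and $\Delta_*(\rho)\le\Delta_*(1)$ we get
\[\tau^2v\,E\bigl[\Nt^2\phi(\rho\Nt/p)\bigr]\lesssim d_*(G,Z)+\Delta_*(1)+\tau^2v^2.\]
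The expectation is at least $E[\Nt^2\phi(\Nt)]$, which by \eqref{test} differs from the positive number $E[Z^2\phi(Z)]$ by $\lesssim\Delta_*(1)$. If $v$ is below a small numerical constant, the term $\tau^2v^2$ can be absorbed on the left and the claim follows. Otherwise $\Delta_*(1)\gtrsim1$, and the claim is trivial.

Now let $\rho^2\le1/2$, let $\delta$ be the supremum in the lemma, and put $u_0:=\rho/\tau\le1$. For $0\le u\le u_0$ the variable $u\Nt+\sqrt{1+B}\,Z$ equals $\sqrt{1+u^2}\,G_{a'}$ for some $a'\in[0,a]$. Taking $u=0$ and the test function $\phi$ in \eqref{test} gives
\[E\bigl[(2+B)^{-1/2}\bigr]-2^{-1/2}\lesssim\delta.\]
On $[-1,\infty)$ the function $(2+s)^{-1/2}$ exceeds its tangent at $0$ by $\gtrsim\min(|s|,s^2)$. Since $E[B]=0$, it follows that $\omega\lesssim\delta$.

It remains to show $\rho\min(\rho,v)\lesssim\delta$, where we may assume $\rho>0$. By \eqref{expand} with $w=1$ and by \eqref{test},
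\begin{equation}\label{twoscale}
\bigl|E[H(u\Nt)]-E[H(uZ)]+\tfrac12E[BH''(u\Nt)]\bigr|\lesssim\delta\quad(0\le u\le u_0).
\end{equation}
This applies to $H=F(\cdot/p)$ with $F\in\{\Phi,\phi\}$ and $p\in\{2,4\}$, since these functions arise from multiples $h$ of $F(\cdot/\sqrt{p^2-1})$. Use \eqref{twoscale} with $(p,u)=(4,u_0)$ and with $(p,u)=(2,u_0/2)$. The first two terms are the same both times, while the third changes by a factor $4$. With $\xi:=u_0\Nt/4$ we conclude that
\[\bigl|E[BF''(\xi)]\bigr|\lesssim\delta\quad\text{and}\quad\bigl|E[F(\xi)]-E[F(u_0Z/4)]\bigr|\lesssim\delta.\]
For $F=\Phi$ the first bound reads
\begin{equation}\label{mixed}
u_0v\,E[\Nt^2\phi(\xi)]\lesssim\delta.
\end{equation}
For $F=\phi$ we use the second bound together with $\phi(0)-E[\phi(u_0Z/4)]\gtrsim u_0^2$ and $\phi(0)-\phi(\xi)\le\min(1,\xi^2)$. It shows that either $\rho^2\le u_0^2\lesssim\delta$, and we are done, or $E[\min(1,\xi^2)]\gtrsim u_0^2$. In the latter case, as $P(|\xi|>K)\le u_0^2/K^2$, there is a numerical constant $K$ with $E[\xi^21_{\{|\xi|\le K\}}]\gtrsim u_0^2$. Then $E[\Nt^2\phi(\xi)]\gtrsim1$, and \eqref{mixed} gives $\rho v\lesssim\delta$.
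\end{proof}

\begin{proof}[Proof of Lemma \ref{poisson}]
Normal summands belong to the class, as $E|Z|^3\le2$. So $\calE_*(a,c,d)\ge d_*(G,Z)$. Put $V:=1+B=N/\alpha$.

We first show that $E|B|>1/8$ implies $d_*(G,Z)\gtrsim1$, which proves the lemma in that case. If this were false, there would be a sequence of indices and parameters with $E|B|>1/8$ along which $G$ converges in distribution to $Z$. We have $G=\beta(V-1)+\tau\sqrt VZ$ with $\beta:=\rho/v\le8$ and $E[V]=1$. Along a subsequence, $\beta$, $\tau$ and the distribution of $V$ converge. The limits, denoted by the same letters, satisfy $E[V]\le1$ and $\beta(V-1)+\tau\sqrt VZ\sim N(0,1)$. Since $V\ge0$, we must have $\tau>0$, and
\[E\bigl[\exp\bigl((\beta t+\tau^2t^2/2)V\bigr)\bigr]=\exp(\beta t+t^2/2)\quad(t\in\R).\]
The choice $t=-2\beta/\tau^2$ shows that $\beta=0$ or $\tau=1$. Either way $E[e^{uV}]=e^{u/\tau^2}$ for $u\ge0$, so $V=\tau^{-2}$ almost surely, and $E[V]\le1$ forces $V=1$. Along the subsequence we then have $E|B|=2E[(1-V)_+]\to0$, a contradiction.

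Now assume $E|B|\le1/8$. Let $k:=\eps/2$ and $Y:=k\sigma(\Pi-E[\Pi])$, where $\Pi$ is Poisson with mean $c^2/(k\sigma)^2$. Both $k\sigma$ and $c$ are at most $d^3/(2c^2)$, so
\[E|Y|^3\le c\sqrt{E[Y^4]}=c^2\sqrt{k^2\sigma^2+3c^2}\le d^3.\]
Thus these summands belong to the class. With $\psi_k(t):=(e^{ikt}-1-ikt)/k^2$ and $\psi_0(t):=-t^2/2$ we have
\[E[e^{itW}]-E[e^{itG}]=\tau^2\bigl(\psi_k(t)-\psi_0(t)\bigr)\int_0^1E[Ve^{\zeta_s}]\,ds,\]
where $\zeta_s:=it\rho\Nt+\tau^2V\bigl(s\psi_k(t)+(1-s)\psi_0(t)\bigr)$ has nonpositive real part. Let $0<t\le1/4$. Then
\[\bigl|E[Ve^{\zeta_s}]-1\bigr|\le E|B|+E|\zeta_s|\le\tfrac18+t+\tfrac{t^2}2\le\tfrac12.\]
Also, $\psi_k(t)-\psi_0(t)=-\frac{ikt^3}6(1+z)$ with $|z|\le kt/4\le1/16$. It follows that
\[E[\sin(tG)]-E[\sin(tW)]\ge\tau^2kt^3/18.\]
Integrate this against a fixed smooth probability density $\chi$ with compact support in $(0,1/4)$. The function $h(x):=\int\sin(tx)\chi(t)\,dt$ is a Schwartz function, so \eqref{test} gives
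\[\tau^2\eps\lesssim d_*(W,G)\le2\calE_*(a,c,d).\qedhere\]
\end{proof}

\end{document}
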